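\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Dyes}{\mathcal{D}_{\mathtt{yes}}}
\newcommand{\Dno}{\mathcal{D}_{\mathtt{no}}}

\title{A Short Proof of the Lower Bound for Sample-Based Testing\\ of $k$-Monotone Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider testing $k$-monotonicity of a function $f\colon\{0,1\}^d\to[r]$ from uniformly random labeled examples. Black (RANDOM 2024) proved that this takes $\exp(\Omega(\min\{\frac{rk}{\eps}\sqrt d,d\}))$ samples, using a stack of Talagrand DNFs and the Lehman--Ron routing theorem. We give a short, self-contained proof. Every term of a fixed width receives a random weight, and the value of the hard function at $x$ is a fixed zigzag function of the largest weight that $x$ satisfies. A one-paragraph coupling shows that random examples cannot tell this function from one with independent values, and averaging over a random chain shows that the latter is far from $k$-monotone. The proof works for every $r\ge 2$, and for every $k$ up to a constant factor from the point where the testing problem becomes trivial.
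\end{abstract}

\section{Introduction}

A chain $x_0\prec x_1\prec\cdots\prec x_k$ in the hypercube $\{0,1\}^d$ is \emph{alternating} for a function $f$ if
\[
f(x_0)>f(x_1)<f(x_2)>f(x_3)<\cdots.
\]
We call $f$ \emph{$k$-monotone} if it has no alternating chain of $k+1$ points. For $k=1$ this is ordinary monotonicity.

A \emph{sample-based} tester \cite{GGR98} must decide whether $f$ has a property, or is far from it, after seeing $f$ only at random points. For monotonicity of Boolean functions, \cite{GGLRS00} determined the number of samples needed when the distance parameter is $\eps=O(d^{-3/2})$. For larger $\eps$, upper bounds follow from the learning algorithms of \cite{BT96,BCOST15}. Black \cite{Bla24} proved a lower bound for general $k$ and general image size, and showed that it is tight up to a factor of $\log d$ in the exponent. The purpose of this paper is to give a simpler proof of that lower bound.

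\subsection{Results}

We first fix terminology. Let $[r]=\{0,1,\dots,r-1\}$, and let $\dist(f,h)$ be the fraction of points of $\{0,1\}^d$ at which $f$ and $h$ differ.
\begin{itemize}
\item A function $f$ is \emph{$\eps$-far} from $k$-monotone if $\dist(f,h)\ge\eps$ for all $k$-monotone $h$.
\item A \emph{sample-based $k$-monotonicity tester} with sample complexity $s$ receives $(x_1,f(x_1)),\dots,(x_s,f(x_s))$, where the $x_i$ are independent and uniform. With probability at least $2/3$, it must accept if $f$ is $k$-monotone and reject if $f$ is $\eps$-far from $k$-monotone.
\end{itemize}
Throughout, we write
\[
K:=\min\big\{d,\sqrt{d\ln(1/\eps)}\big\}.
\]

\begin{theorem}[Testing Lower Bound, {\cite[Theorem 1.1]{Bla24}}]\label{thm:main}
For some absolute constant $c>0$, the following holds whenever $0<\eps\le c$, $r\ge2$ and $1\le k\le cK$. Any sample-based $k$-monotonicity tester for functions $f\colon\{0,1\}^d\to[r]$ needs
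\[
\exp\left(\Omega\left(\min\left\{\frac{rk}{\eps}\sqrt d,\ d\right\}\right)\right)
\]
samples, where the implied constant is absolute.
\end{theorem}

The statement in \cite{Bla24} does not display a bound on $k$, but its proof is carried out under the assumption $rk\le\eps\sqrt d/24300$. Since $K\ge\sqrt d$, Theorem~\ref{thm:main} contains that range, and it also allows arbitrary $r$ and larger $k$. The following truncation argument, which appears in \cite{BCOST15}, shows that our condition on $k$ is necessary up to the value of $c$.

\begin{remark}[The range of $k$]\label{rem:range}
If $\eps\le1/e$ and $k\ge4K$, then no function is $\eps$-far from $k$-monotone, so a tester needs no samples.
\end{remark}

\begin{proof}
If $K=d$, the cube has no chain of $k+1$ points. Otherwise, reset $f(x)$ to $0$ whenever the Hamming weight of $x$ differs from $d/2$ by at least $K$. By Hoeffding's inequality this affects at most a $2\eps^2<\eps$ fraction of the points. An alternating chain now has at most one point below the untouched levels and at most one above them, so it has fewer than $2K+3\le k+1$ points.
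\end{proof}

\subsection{Proof Overview}

Identify points with subsets of $\{1,\dots,d\}$, and call a set of size $w$ a \emph{term}. Give every term an independent random weight, and let $M(x)$ be the largest weight of a term inside $x$. Then $M$ is monotone. Let $\phi$ be a step function that sweeps up and down through $[r]$, making $k$ sweeps and hence $n=k(r-1)$ unit jumps. Our yes function is $\phi\circ M$, which is $k$-monotone whatever the weights are. Our no function is defined in the same way, except that every point uses its own independent weights.

The two are hard to distinguish because the heaviest term of one sample lies inside another sample with probability exactly $2^{-w}$. So until there are about $2^{w/2}$ samples, it does not matter whether they share their weights.

To see that the no function is far from $k$-monotone, take the weights to be Gumbel variables. Then $M(x)$ is distributed as $\ln\binom{|x|}{w}$ plus a single Gumbel variable, so it drifts upward by $O(w/d)$ per level and has noise of constant size. For about $nd/w$ levels, therefore, $M(x)$ falls on either side of some jump of $\phi$ with constant probability. Along a chain through these levels the no function changes direction at a constant rate, whereas a $k$-monotone function does so at most $k$ times in total. We need about $\max\{k,\eps\sqrt d\}$ such levels, and this permits $w\approx\min\{\frac{rk}{\eps}\sqrt d,d\}$.

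\paragraph{Comparison with the original proof:}
The proof in \cite{Bla24} cuts the middle levels into $k(r-1)$ blocks and places in each block a separate Talagrand DNF, with a number of terms tuned to that block. It needs upper and lower estimates on the probability that a point satisfies exactly one term. To bound the distance, it builds many disjoint chains from a matching lemma of \cite{BBH24} and the routing theorem of \cite{LR01}. None of these steps is needed here. One random function $M$ serves all levels, the coupling does not depend on the choice of $\phi$ or on the level of a sample, and the distance bound is a first-moment computation.

\subsection{Discussion and Open Questions}

We have made no attempt to optimize constants, and we do not treat $cK<k<4K$. Our argument also leaves untouched the $\log d$ gap in the exponent between Theorem~\ref{thm:main} and the upper bound of \cite{Bla24}. We do not know the answer even in the simplest case.

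\begin{question}
For constant $\eps$, can monotonicity of $f\colon\{0,1\}^d\to\{0,1\}$ be tested with $\exp(O(\sqrt d))$ samples?
\end{question}

\subsection{Related Work}

Our proof combines several known ideas. We list them here for credit; the proof does not rely on any result from these papers.

\paragraph{Random monotone DNFs:}
Talagrand's random DNFs \cite{Tal96} underlie lower bounds for monotonicity testing with queries \cite{BB16,CWX17}, for tolerant testing \cite{CDLNS24}, and for distribution-robust testing \cite{CFHS26}. From \cite{Bla24} we keep the plan of three lemmas, the order of magnitude of $w$, and the idea that each of the $k(r-1)$ unit steps buys additional noisy levels. Each threshold of our function $M$ is a DNF containing every term of width $w$ independently with the same probability. Blum, Burch and Langford \cite{BBL98} used such DNFs to prove lower bounds for learning. Representing a set by its element of extreme random weight is the idea behind min-hashing \cite{Bro97,Coh97}.

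\paragraph{Sample-based testing:}
In their lower bound for convexity testing, Chen, Freilich, Servedio and Sun \cite{CFSS17} compare the labels given by a random polytope with independent labels that have the same marginals. Our choice of no distribution follows that strategy.

\paragraph{Random chains:}
Averaging over a random maximal chain goes back to Lubell \cite{Lub66}. It was used to lower bound the number of alternations of a function in \cite{BCOST15}, and the distance to $k$-monotonicity in \cite{CGGKW19}. Claim~\ref{clm:far} is a variant of these arguments.

\section{Preliminaries on $k$-Monotonicity}

A triple $x\prec y\prec z$ is a \emph{turn} of $h$ if $h(x)=h(z)\ne h(y)$. We split a chain of $3t$ points into $t$ \emph{triples}: the first three points, the next three, and so on.

\begin{claim}\label{clm:turns}
If $h$ is $k$-monotone, then fewer than $k$ triples of any chain are turns of $h$.
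\end{claim}

\begin{proof}
Suppose that $k$ of them are turns. A turn contains both a drop and a rise of $h$. So in the $i$th turn we can pick $a_i\prec b_i$ with $h(a_i)>h(b_i)$ for odd $i$ and $h(a_i)<h(b_i)$ for even $i$. Put $y_0=a_1$ and $y_k=b_k$. For $0<i<k$, let $y_i\in\{b_i,a_{i+1}\}$ minimize $h$ if $i$ is odd and maximize $h$ if $i$ is even. Then $y_0\prec\cdots\prec y_k$ is alternating, a contradiction.
\end{proof}

Let $\ell_0=\lceil d/2\rceil$, and let $1\le t\le d/12$ be an integer. The \emph{band} consists of the $3t$ Hamming levels $\ell_0,\dots,\ell_0+3t-1$. Take a uniformly random maximal chain of the cube and restrict it to the band. Let $\tau(g)\in[0,t]$ be the expected number of its triples that are turns of $g$.

\begin{claim}\label{clm:far}
For every function $g$ and every $k$-monotone $h$,
\[
\dist(g,h)\ge(\tau(g)-k)\cdot\frac{e^{-72t^2/d}}{2\sqrt d}.
\]
\end{claim}

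\begin{proof}
A turn of $g$ is either a turn of $h$ or contains a point where $g\ne h$. The random chain meets each level in a uniform point of that level, so Claim~\ref{clm:turns} gives
\[
\sum_{\ell\text{ in the band}}\pr_x\big[g(x)\ne h(x)\ \big|\ |x|=\ell\big]\ge\tau(g)-k.
\]
It remains to check that each level of the band has measure at least $e^{-72t^2/d}/(2\sqrt d)$. The central level satisfies the standard bound $2^{-d}\binom d{\ell_0}\ge 1/(2\sqrt d)$. Each of the fewer than $3t$ steps upward loses a factor of
\[
\binom d\ell\Big/\binom d{\ell+1}=\frac{\ell+1}{d-\ell}\le\frac{d/2+3t}{d/2-3t}\le1+\frac{24t}{d}\le e^{24t/d}.\qedhere
\]
\end{proof}

\section{The Lower Bound}

In this section we prove Theorem~\ref{thm:main}. A \emph{Gumbel variable} $G$ has $\pr[G\le u]=\exp(-e^{-u})$. Raising this to the $N$th power shows that the maximum of $N$ independent copies is distributed as $\ln N+G$. The density of $G$ is positive and continuous. Let $q>0$ be its minimum on $[-3,3]$, and let $p:=q^3$, an absolute constant. We take $c\le(p/204)^2$ and set
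\[
n:=k(r-1),\qquad m:=\max\{k,\eps\sqrt d\},\qquad t:=\left\lceil\frac{16m}{p}\right\rceil,\qquad w:=\left\lfloor\frac d4\min\left\{1,\frac n{3t}\right\}\right\rfloor.
\]
Since $t\le17m/p$, $m\le cK$ and $n\ge rk/2$, we have
\begin{equation}\label{eq:params}
t\le\frac K{12}\le\frac d{12}\qquad\text{and}\qquad w+1\ge\frac p{408}\min\left\{\frac{rk}\eps\sqrt d,\ d\right\}.
\end{equation}

\subsection{The Distributions $\Dyes$ and $\Dno$}

Let $\phi\colon[-\infty,\infty)\to[r]$ be the right-continuous step function that starts at $0$ and jumps by $\pm1$ at each of $1,2,\dots,n$. The jumps form $k$ consecutive \emph{sweeps} of $r-1$ jumps each. The first sweep goes up, the second goes down, and so on.

A \emph{term} is a $w$-element subset of $\{1,\dots,d\}$. A \emph{random table} $W$ assigns an independent Gumbel weight $W_T$ to each term $T$. Viewing points as sets, and with $\max\emptyset=-\infty$, define
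\[
M_W(x):=\max_{T\subseteq x}W_T-\ln\binom{\ell_0}{w}\qquad\text{and}\qquad f_W(x):=\phi(M_W(x)).
\]
\begin{itemize}
\item To draw from $\Dyes$, choose one random table $W$ and output $f_W$.
\item To draw from $\Dno$, choose an independent random table $W^x$ for each $x\in\{0,1\}^d$ and output the function $g(x):=f_{W^x}(x)$.
\end{itemize}
The theorem rests on three lemmas.

\begin{lemma}\label{lem:yes}
Every $f_W$ is $k$-monotone.
\end{lemma}

\begin{proof}
Suppose that $x_0\prec\cdots\prec x_k$ is alternating. As $M_W$ is monotone, the intervals $(M_W(x_{i-1}),M_W(x_i)]$ for $1\le i\le k$ are disjoint and in increasing order. The $i$th contains a downward jump of $\phi$ if $i$ is odd and an upward jump if $i$ is even. These $k$ jumps lie in $k$ different sweeps, and all come after the first sweep, which goes up. But only $k-1$ sweeps come after the first.
\end{proof}

\begin{lemma}\label{lem:distinguish}
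The distributions of $s$ labeled examples from a function drawn from $\Dyes$ and from a function drawn from $\Dno$ are within total variation distance $s^22^{-w}$.
\end{lemma}

\begin{lemma}\label{lem:no}
With probability at least $p/2$, a function $g\sim\Dno$ is $\eps$-far from $k$-monotone.
\end{lemma}

We prove Lemmas~\ref{lem:distinguish} and~\ref{lem:no} in Sections~\ref{sec:distinguish} and~\ref{sec:no}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a tester with $s$ samples, take the majority of $A$ independent runs, where the absolute constant $A$ brings the error probability down to $p/8$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the new tester rejects with probability at most $p/8$ under $\Dyes$, and at least $\frac p2(1-\frac p8)\ge 3p/8$ under $\Dno$. Lemma~\ref{lem:distinguish} then gives $(As)^22^{-w}\ge p/4$, so $\ln s\ge\frac{\ln2}{2}w-O(1)$. Now apply \eqref{eq:params}. The minimum there is at least $\sqrt d$, and $d\ge1/c$ because $1\le k\le cd$. So the additive constants are absorbed once $c$ is small enough.
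\end{proof}

\subsection{Coupling the Examples: Proof of Lemma~\ref{lem:distinguish}}\label{sec:distinguish}

\begin{proof}
Draw the samples $x_1,\dots,x_s$ and the tables $(W^x)_x$ independently. Build one more table $W$ as follows. If $T$ lies inside some sample, set $W_T:=W^{x_i}_T$ for the first $i$ with $T\subseteq x_i$. Otherwise give $T$ a fresh Gumbel weight. For any fixed samples, the entries of $W$ are independent Gumbel variables. Hence $W$ is a random table independent of the samples, and the labels $f_W(x_i)$ and $f_{W^{x_i}}(x_i)$ couple the two distributions.

Fix $i$, and call a term \emph{old} if it lies inside one of $x_1,\dots,x_{i-1}$. The tables $W$ and $W^{x_i}$ agree on all terms inside $x_i$ that are not old. So the two labels of $x_i$ can differ only if, for one of these two tables, the heaviest term inside $x_i$ is old. For either table, that term is determined by $x_i$ and by weights that are independent of the samples, so it is independent of $x_1,\dots,x_{i-1}$. A fixed term lies inside a uniform point with probability $2^{-w}$. The two labels therefore differ with probability at most $2(i-1)2^{-w}$. Summing over $i$ gives at most $s^22^{-w}$.
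\end{proof}

\subsection{Independent Values Are Far from $k$-Monotone: Proof of Lemma~\ref{lem:no}}\label{sec:no}

\begin{proof}
For $\ell\ge\ell_0$, let $\mu_\ell:=\ln\binom\ell w-\ln\binom{\ell_0}w$. A point $x$ in the band contains $\binom{|x|}w$ terms, so $g(x)=\phi(\mu_{|x|}+G_x)$ for independent Gumbel variables $G_x$. We have $\mu_{\ell_0}=0$ and, since $w\le d/4$,
\[
0\le\mu_{\ell+1}-\mu_\ell=\ln\left(1+\frac w{\ell+1-w}\right)\le\frac{4w}d\le\min\left\{1,\frac n{3t}\right\}.
\]
In particular, $\mu_\ell\in[0,n]$ throughout the band.

Fix $x\prec y\prec z$ on consecutive levels of the band, and choose a jump $j\in\{1,\dots,n\}$ within distance $1$ of $\mu_{|y|}$. The triple is a turn of $g$ whenever
\[
\mu_{|x|}+G_x\in[j-1,j),\qquad\mu_{|y|}+G_y\in[j,j+1),\qquad\mu_{|z|}+G_z\in[j-1,j).
\]
All three shifts are within distance $2$ of $j$, so each condition asks a Gumbel variable to lie in a unit interval inside $[-3,3]$. Thus the triple is a turn with probability at least $q^3=p$, and $\Exp[\tau(g)]\ge pt$. As $\tau(g)\le t$ always, we have $\tau(g)\ge pt/2$ with probability at least $p/2$.

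Suppose this happens, and let $\lambda:=t/\sqrt d$. Since $k\le pt/4$, Claim~\ref{clm:far} shows that the distance from $g$ to every $k$-monotone function is at least
\[
\frac p8\,\lambda e^{-72\lambda^2}.
\]
If $\lambda\le1/12$, this is at least $p\lambda/16$, which is at least $\eps$ by the choice of $t$. If $\lambda>1/12$, then $t\le K/12$ gives $72\lambda^2\le\frac12\ln(1/\eps)$, so it is at least $p\sqrt\eps/96\ge\eps$.
\end{proof}

\end{document}
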